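\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheoremstyle{dash}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{. ---}{ }{}
\theoremstyle{dash}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\para}[1][]{\par\medskip\refstepcounter{subsection}\noindent\textbf{\thesubsection.\ #1}\ }
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
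\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{On open boundary conditions for translation-invariant CSS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct open boundary conditions for every non-trivial translation-invariant topological CSS code, in any dimension. The resulting codes live on the dilates of a contractible polyhedral region and have no local logical operator. Their logical space is the space of global sections of a coherent sheaf on a toric variety. For a three-dimensional code without strings, we obtain linearly many logical qudits, a superlinear distance and a logarithmic energy barrier. In particular, Haah's cubic code keeps these properties with open boundaries, without gauge qubits or lattice defects.
\end{abstract}

\tableofcontents

\section{Introduction}

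\para A translation-invariant stabilizer code is usually made finite by periodic boundary conditions. A physical memory, however, has a boundary. For the toric code, Bravyi and Kitaev \cite{BK} found boundary conditions which leave the bulk unchanged, encode a qubit and create no short logical operator. We consider the problem of doing the same for an arbitrary translation-invariant CSS code.

In dimension two much is known. Gapped boundaries are constructed in \cite{LYIC}, and planar versions of bivariate bicycle codes, the tile codes, in \cite{SCBPE} and \cite{LEC}. Under a genericity assumption, Breuckmann, Choe, Eberhardt, Pereira and Steffan \cite{BCEPS} compute the logical space of tile codes by means of a Koszul complex on $\mathbb P^1\times\mathbb P^1$. They also discuss some higher-dimensional analogues. Wang and Pryadko \cite{WP} treat tilted boundaries in the plane.

From dimension three on, excitations may be immobile, and boundaries have been studied model by model (cf. \cite{BI}, \cite{STVY}). The main example is the cubic code of Haah \cite{H1}. On a torus it has a superlinear distance \cite{H3} and a logarithmic energy barrier \cite{BH}, but its number of logical qubits varies erratically with the size. Aitchison, Bulmash, Dua, Doherty and Williamson \cite{ABDDW} asked whether open boundaries can make this number regular while keeping the distance and the barrier. They found that boundaries create string operators. Each of their fully open configurations either encodes nothing or has a logical operator of at most linear weight. To recover a superlinear distance they use gauge qubits, a periodic direction, or lattice defects.

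In this work we solve the boundary problem for all topological CSS codes, and we answer the question on the cubic code affirmatively, for all three-dimensional CSS codes without strings. We do not treat non-CSS codes. Our regions are adapted to the code and are in general not boxes. We make no attempt to optimize the exponent in the distance bound.

\para\label{S:defs} Let us state the results. Let $\FF$ be a finite field. A \emph{code} is a complex $C_2\to C_1\to C_0$ of $\FF$-vector spaces equipped with bases, whose elements are called \emph{cells}. There is one qudit for each $1$-cell. The $Z$-checks are the boundaries of the $2$-cells, and the $X$-checks are the coboundaries of the $0$-cells.

A finite code encodes $k=\dim H_1$ qudits. Its \emph{distance} $d$ is the least weight of a non-trivial $1$-cycle or $1$-cocycle. Its \emph{energy barrier} is the least $m$ such that one can go from $0$ to a non-trivial cycle, changing one coefficient at a time, through chains whose boundaries have weight at most $m$, or do the same with cochains.

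Let $\Lambda=\ZZ^D$ and $R=\FF[\Lambda]$, with monomials $t^\lambda$. As in \cite{H2}, a \emph{translation-invariant code} is a complex $C$ of free $R$-modules of finite rank $C_2\to C_1\to C_0$, equipped with bases. Its cells are the translates $t^\lambda e$ of the basis vectors, and $t^\lambda e$ is located at $\lambda$. The code is \emph{topological} if $C$ and $C^*=\Hom_R(C,R)$ are exact in the middle. This says that every finitely supported operator commuting with the checks is a product of checks.

Put $N=C_1^*/\partial^*C_0^*$. The modules $\Ext^i_R(N,R)$, $i\ge1$, are the \emph{charge modules}. For $i=1$ this is the torsion submodule of $C_0/\partial C_1$, the module of point charges. If they all vanish, then $N$ is projective, and by \cite{Sw} the code is a product state up to a change of basis of $C_1$. We then call $C$ \emph{trivial}. Otherwise, let $q\geq1$ be the least integer such that
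$$H=\Ext^q_R(N,R)\neq0,$$
and let $\delta$ be the Krull dimension of $H$.

\begin{theorem}\label{thm:A}
Let $C$ be a non-trivial translation-invariant topological code on $\ZZ^D$. There exist a bounded contractible polyhedral region $Q\subset\RR^D$ with non-empty interior, constants $r,\kappa,\eps>0$, and for every large integer $L$ a finite code $C^{(L)}$, with the following properties.
\begin{enumerate}
\item The cells of $C^{(L)}$ lie within distance $r$ of $LQ$, in bounded number at each site, and incident cells are at distance at most $r$. At distance more than $r$ from the complement of $LQ$, the qudits and checks are exactly those of $C$.
\item For $1\le s\le\eps L$, every $1$-cycle of diameter at most $s$ is the boundary of a chain supported within distance $\kappa s$ of it. The same holds for cocycles. In particular, $d$ grows at least linearly in $L$.
\item The code encodes $k(L)=\Theta(L^\delta)$ qudits. If $\delta=0$, then $k(L)=\dim_\FF H$. If $\delta=1$, then $k(L)=aL+b$ with integers $a>0$ and $b$.
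\end{enumerate}
\end{theorem}

One always has $\delta\le D-2$. We say that $C$ \emph{has no strings} if neither $C_0/\partial C_1$ nor $C_2^*/\partial^*C_1^*$ contains a non-zero element fixed by a non-zero translation. Such an element would give arbitrarily long non-trivial string operators, so the no-strings rule of \cite{H1}, \cite{BH} implies this condition.

\begin{theorem}\label{thm:B}
Suppose in addition that $D=3$ and that $C$ has no strings. Then $\delta=1$. Moreover, the codes $C^{(L)}$ can be chosen with distance at least $cL^{1+\eta}$ and energy barrier at least $c\log L$, for some constants $c,\eta>0$.
\end{theorem}

\para\label{S:cubic} For the cubic code the construction is explicit, and uses only truncations of the bulk checks. Here $\FF=\FF_2$, and $C$ is the Koszul complex of
$$f=1+x+y+z,\qquad g=1+xy+yz+zx .$$
Let $G=\conv(0,e_1,e_2,e_3)$ and $u=(1,1,-1)$. For $0\le j\le3$ put
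$$A^{(j)}=(L-j)G+[0,2L(e_1-e_2)].$$
Let $Q_j$ be the set of lattice points of $A^{(j)}+[0,Lu]$ which lie neither in $A^{(j)}$ nor in $A^{(j)}+Lu$. Consider the code
\begin{equation}\label{eq:cubic}
\FF_2^{\,Q_3}\xrightarrow{\ c\,\mapsto\,(gc,\,fc)\ }\FF_2^{\,Q_1}\oplus\FF_2^{\,Q_2}\xrightarrow{\ (a,b)\,\mapsto\, fa+gb\ }\FF_2^{\,Q_0},
\end{equation}
where monomials falling outside the indicated sets are discarded.

\begin{corollary}\label{cor:cubic}
There are $c,\eta>0$ such that, for all large $L$, the code (\ref{eq:cubic}) has $\Theta(L^3)$ qubits, exactly $2L+1$ logical qubits, distance at least $cL^{1+\eta}$ and energy barrier at least $c\log L$.
\end{corollary}

\para We view $C$ as a complex of sheaves on the torus $T=\mathrm{Spec}\,R$. We extend it to a toric variety on which its homology meets every orbit properly. This is a version for complexes of the tropical compactifications of Tevelev \cite{Te}. Exactness along the orbits excludes local logical operators on the faces, edges and corners of the region.

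The region corresponds to a difference $A-\Pi$ of two polytopes, chosen to be positive on the support of $H$. The logical space is then the space of sections of an extension of $H$, twisted by $L(A-\Pi)$. The technique of expressing the homology of a polytopal truncation as sections of a sheaf on a toric variety appears in \cite{CL} for affine Springer fibers, and in \cite{BCEPS} for tile codes.

For Theorem \ref{thm:B}, the region is a cylinder between two convex caps. Its axis is chosen so that the boundary strings are confined to the caps. Our bound on the energy barrier adapts the renormalization argument of Bravyi and Haah \cite{BH}. The principle that the absence of strings forces a superlinear distance is due to Haah \cite{H3} in the periodic case.

\para The plan is as follows. Section \ref{sec:not} fixes notation. Sections \ref{sec:trans} and \ref{sec:ext} extend $C$ to a toric variety. The truncated complexes are defined in Section \ref{sec:trunc}, where we compute their homology. Section \ref{sec:local} proves their local exactness and Theorem \ref{thm:A}. Section \ref{sec:scales} contains two combinatorial estimates. We deduce Theorem \ref{thm:B} and Corollary \ref{cor:cubic} from them in Section \ref{sec:strings}.

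\section{Notation}\label{sec:not}

\para Distances are measured in the sup norm. Implied constants never depend on $L$. For toric varieties we refer to \cite{CLS}. Fans live in the dual of $\RR^D$. For a cone $\sigma$ we put $S_\sigma=\FF[\sigma^\vee\cap\Lambda]$, and we write $\cF(\sigma)$ for the sections of a sheaf $\cF$ on $\mathrm{Spec}\,S_\sigma$. If $\sigma$ is smooth and maximal, we write $S_\sigma=\FF[x_1,\dots,x_D]$. For $J\subset\{1,\dots,D\}$, the ideal generated by the $x_i$ with $i\in J$ is denoted $(x_J)$.

\para For a polytope $\Omega$, put $h_\Omega(v)=\min_\Omega v$. A lattice polytope is \emph{nef} for a fan if $h_\Omega$ is linear on each cone. It then defines a line bundle $\cO(\Omega)$. Its sections on the chart $\sigma$ are spanned by the $t^\lambda$ with $v(\lambda)\ge h_\Omega(v)$ for all $v\in\sigma$. Inside the twist of a sheaf, differences of polytopes are formal: $\cF(\Omega-\Omega')=\cF\otimes\cO(\Omega)\otimes\cO(\Omega')^{-1}$.

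\para\label{S:degree} We shall use the following consequence of division by a Gr\"obner basis for an order refining the degree. For a fixed matrix over a polynomial ring, a vector of degree $s$ in its image has a preimage of degree at most $s+O(1)$.

For a fixed matrix over $R$, we may apply this to generators of the module of polynomial vectors in its image. We find that a vector of diameter at most $s$ in the image, where $s\ge1$, has a preimage supported within distance $O(s)$ of it.

\para\label{S:complete} From now on $C$ is as in Theorem \ref{thm:A}. We extend it on the left by a free module $C_3$ mapping onto the cycles of $C_2$. We extend it on the right by the dual of a finite free resolution of $\ker(C_0^*\to C_1^*)$. The homology modules $H_j$ of the extended complex satisfy $H_2=H_1=0$ and $H_{1-i}=\Ext^i_R(N,R)$ for $i\ge1$. Thus $H=H_{1-q}$.

Since $C$ is topological, $N$ embeds in $C_2^*$. Hence $\Ext^i_R(N,R)=\Ext^{i+1}_R(C_2^*/N,R)$ has codimension at least $i+1$, that is,
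\begin{equation}\label{eq:codim}
\dim H_j\le D-2+j\qquad(j\le0).
\end{equation}
Here and below, a module of negative dimension is zero.

\section{Transversal sheaves}\label{sec:trans}

\para Let $Y$ be a smooth projective toric variety over $\FF$, with torus $T$ and fan $\Sigma$.

\begin{definition}
A coherent sheaf $\cF$ on $Y$ is transversal if $\Tor_1^{S_\sigma}(\cF(\sigma),S_\sigma/I)=0$ for every maximal cone $\sigma$ and every monomial ideal $I$ of $S_\sigma$.
\end{definition}

\begin{lemma}\label{lem:trans}
Let $\cF$ be transversal.
\begin{enumerate}
\item $\Tor_i^{S_\sigma}(\cF(\sigma),E)=0$ for $i>0$ and every $\Lambda$-graded $S_\sigma$-module $E$. In particular, extensions and kernels of surjections of transversal sheaves are transversal.
\item Let $\pi:Y'\to Y$ be given by a refinement of $\Sigma$. The higher derived pullbacks of $\cF$ vanish, and the sections of $\pi^*\cF$ on any toric chart inject into $\cF(T)$. If $Y'$ is smooth and projective, $\pi^*\cF$ is transversal.
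\item $\dim\cF(\sigma)/(x_J)\cF(\sigma)\le\dim\cF(T)-|J|$ for all $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finitely generated graded module has a filtration by shifts of modules $S_\sigma/I$, and its syzygies are graded. This gives 1, by passage to the direct limit. For 2, apply 1 to the graded modules $S_{\sigma'}$, $R/S_{\sigma'}$ and $S_{\sigma'}/I'$, where $\sigma'\subset\sigma$. For 3, the injection $\cF(\sigma)\to\cF(T)$ shows that both modules have the same dimension. By 1, the element $x_i$ is a non-zero-divisor on $\cF(\sigma)/(x_J)\cF(\sigma)$ for $i\notin J$.
\end{proof}

\para Any sheaf becomes transversal after a suitable strict transform.

\begin{proposition}\label{prop:flat}
Let $\cF$ be coherent on $Y$, and let $\cF(T)\to E$ be a surjection of $R$-modules. There is a smooth projective refinement $\pi:Y'\to Y$ such that the image of $\pi^*\cF$ in the direct image of $E$ from $T$ is transversal.
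\end{proposition}

\begin{proof}
Fix a maximal cone $\sigma_0\in\Sigma$. Generators of $\cF(\sigma_0)$ give a surjection $R^p\to E$, with kernel $B$. Let $\sigma\subset\sigma_0$ be a maximal cone of a smooth refinement, and put $S=S_\sigma$. On this chart the image in question is $S^p/(B\cap S^p)$. We must therefore arrange that
\begin{equation}\label{eq:flat}
B\cap IS^p=I(B\cap S^p)\quad\text{for every monomial ideal } I\subset S .
\end{equation}

Consider the graded submodule of $\FF[z_0,\dots,z_D]^p$ whose part of degree $n$ consists of the homogenizations of the elements of $B$ supported in $n$ times the standard simplex. It has a finite homogeneous universal Gr\"obner basis (\cite[Chapter 1]{St}; the proof given there for ideals applies to submodules). Let $\mathcal G\subset B$ be its dehomogenization. Suppose that the Newton polytopes of all $g\in\mathcal G$ are nef for the refinement. Then each $g$ has an exponent $\mu(g)$ such that $\supp g\subset\mu(g)+\sigma^\vee$.

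Choose $v$ in the interior of $\sigma$, with $\mathbb Q$-independent coordinates. Order the terms by degree, then by $-v$, then by position. Let $f\in B\cap IS^p$. We translate $f$ into the positive orthant, divide it by $\mathcal G$, and translate back. The division reaches zero in finitely many steps. Each step subtracts a scalar multiple of some $t^\nu g$, where $\nu+\mu(g)$ is an exponent of the current remainder. If this remainder lies in $IS^p$, then $t^{\nu+\mu(g)}\in I$, so that
$$t^\nu g=t^{\nu+\mu(g)}\cdot t^{-\mu(g)}g\in I(B\cap S^p).$$
This proves (\ref{eq:flat}) by induction. Finally, there is a smooth projective refinement for which the finitely many polytopes attached to the various $\sigma_0$ are all nef.
\end{proof}

\section{Extension of the bulk complex}\label{sec:ext}

\para We call a complex \emph{elementary} if it is a direct sum of shifts of $R\xrightarrow{1}R$.

\begin{proposition}\label{prop:K}
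There exist a smooth projective toric variety $Y$ and a bounded complex $\cK$ on $Y$, in degrees at most $3$, with the following properties.
\begin{enumerate}
\item Each $\cK_j$ is a finite sum $\bigoplus_e\cO(-\Delta_e)\,e$, where the $\Delta_e$ are nef polytopes.
\item The complex $K=\cK(T)$ is the direct sum of $C$, an elementary complex, and a free module in degree $3$.
\item The sheaves $\cZ_j$, $\cB_j$ and $\cH_j$ of cycles, boundaries and homology of $\cK$ are transversal.
\end{enumerate}
\end{proposition}

\begin{proof}
We proceed by increasing degree, starting from the zero complex on any $Y$. Suppose that $\cK$ has been constructed in degrees at most $i\le2$, and that $\cZ_i$ and all $\cZ_j,\cB_j,\cH_j$ with $j<i$ are transversal. Suppose also that $K_{\le i}$ is the direct sum of $C_{\le i}$, an elementary complex, and a free module $W_i$ in degree $i$.

Then $\cZ_i(T)$ surjects onto $H_i$, with kernel $\partial C_{i+1}\oplus W_i$. Apply Proposition \ref{prop:flat} to this surjection. By Lemma \ref{lem:trans}, pullback to the refinement preserves what has been constructed. We obtain a transversal quotient $\cH_i$ of $\cZ_i$, with transversal kernel $\cB_i$.

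Let $G$ be a polytope which is ample for the current fan and contains $0$ in its interior. For large $n$ the sheaf $\cB_i(nG)$ is globally generated, and any given element of $\cB_i(T)$ is a global section of it. We can therefore find a surjection $\cK_{i+1}=\bigoplus_e\cO(-nG)\,e\to\cB_i$, whose basis consists of:
\begin{enumerate}
\item[(i)] the basis of $C_{i+1}$, with its given boundaries;
\item[(ii)] elements mapping bijectively onto the basis of $W_i$;
\item[(iii)] finitely many further elements.
\end{enumerate}
For each $e$ of type (iii), choose an $R$-linear combination $p(e)$ of elements of types (i) and (ii) with $\partial p(e)=\partial e$. Let $W_{i+1}$ be the free module with basis the $e-p(e)$. The kernel $\cZ_{i+1}$ is transversal by Lemma \ref{lem:trans}. This completes the induction.
\end{proof}

We fix such a complex. We write $\Sigma$ for the fan of $Y$, and we fix a lattice polytope $G$ with normal fan $\Sigma$. We put $\cH=\cH_{1-q}$, so that $\cH(T)=H$.

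\begin{lemma}\label{lem:strata}
For every maximal cone $\sigma$ and every $J$, the complex $\cK(\sigma)/(x_J)\cK(\sigma)$ and its dual are exact in degree $1$.
\end{lemma}

\begin{proof}
Put $\bar S=S_\sigma/(x_J)$. By transversality, the homology of the reduced complex is $\bar H_j=\cH_j(\sigma)\otimes\bar S$. It vanishes for $j=1,2$. For $j\le0$ it has codimension at least $2-j$ in $\mathrm{Spec}\,\bar S$, by (\ref{eq:codim}) and Lemma \ref{lem:trans}. Hence $\Ext^p_{\bar S}(\bar H_j,\bar S)=0$ whenever $p+j\le1$. These groups are the terms of a spectral sequence converging to the cohomology of the dual complex in degree $p+j$.
\end{proof}

\para\label{S:carriers} The \emph{carrier} of a cell $t^\lambda e$ of $K$ is the polytope $\lambda+\Delta_e$. Since $\partial$ is a morphism of sheaves on $Y$, the carriers of the cells occurring in $\partial(t^\lambda e)$ are contained in $\lambda+\Delta_e$. For any $\Omega\subset\RR^D$, the cells with carrier in $\Omega$ therefore span a subcomplex $K[\Omega]$ of $K$.

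Let $\sigma$ be a maximal cone. The \emph{$\sigma$-position} of a cell is the vertex $\mu$ of its carrier such that the carrier lies in $\mu+\sigma^\vee$. The cells of position $0$ form a basis of $\cK(\sigma)$, and a cell of position $\mu$ is $t^\mu$ times a basis vector. We identify the corresponding dual cochain with $t^{-\mu}$ times the dual basis vector. The coboundary is then given by the transposed matrices.

We call $U\subset\Lambda$ \emph{$\sigma$-stable} if $U+(\sigma^\vee\cap\Lambda)\subset U$. In that case the span $\FF[U]$ of the corresponding monomials is an $S_\sigma$-submodule of $R$.

\section{Truncated complexes and their homology}\label{sec:trunc}

\para\label{S:data} A \emph{truncation datum} consists of a rational subspace $V\subset\RR^D$ of dimension $q$, a lattice polytope $A$ whose normal fan refines $\Sigma$, and a simple $q$-dimensional lattice polytope $\Pi\subset V$. We write $\Xi$ for the normal fan of $\Pi$ in $V^*$. We put $A_x=(A-x)\cap V$, and we let $d_0$ be a bound for the diameters of these slices. We require the following.
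\begin{enumerate}
\item[(T1)] The image in $V^*$ of each normal cone of $A$ is a union of cones of $\Xi$.
\item[(T2)] If $X\subset V$ is a polytope of diameter at most $d_0$, and $h_X$ is linear on the cones of $\Xi$, then $\Pi=X+\Pi'$ for a polytope $\Pi'$ with normal fan $\Xi$.
\item[(T3)] Facets of $\Pi$ which meet a given set of diameter at most $d_0$ have a common vertex.
\end{enumerate}

The normal cones of a slice are images of normal cones of $A$. So (T1) implies that $h_{A_x}$ is linear on the cones of $\Xi$. For given $\Xi$ and $d_0$, conditions (T2) and (T3) hold as soon as $\Pi$ is sufficiently dilated. For (T2), this is because the polytopes $X$ form a compact family up to translation. When $q=1$, the three conditions just say that the segment $\Pi$ is longer than $d_0$.

\para For $\tau\in\Xi$, define a convex polyhedron
$$\Omega_\tau=A+\{y\in V\mid \xi(y)\ge-h_\Pi(\xi)\text{ for all }\xi\in\tau\}.$$
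We put $P=\Omega_{\{0\}}=A+V$, and we denote a ray of $\Xi$ and its generator by the same letter $\xi$. The elements of $\tau$ attain their minimum on $A_x$ at a common point. Therefore
\begin{equation}\label{eq:Omega}
x\in\Omega_\tau\iff A_x\ne\emptyset\ \text{ and }\ h_{A_x}(\xi)\le h_\Pi(\xi)\text{ for every ray }\xi\text{ of }\tau .
\end{equation}
The region and the truncated complex are defined by
$$Q=P\setminus\bigcup_\xi\Omega_\xi=\{x\in P\mid A_x\subset\mathrm{int}\,\Pi\},\qquad
K^{(L)}=K[LP]\Big/\sum_\xi K[L\Omega_\xi].$$
The cells of $K^{(L)}$ are those whose carrier is contained in $LP$ and in no $L\Omega_\xi$.

\begin{lemma}\label{lem:Q}
The region $Q$ is bounded and contractible, and has non-empty interior. The cells of $K^{(L)}$ lie within distance $O(1)$ of $LQ$. Every cell with carrier in $LQ$ is a cell of $K^{(L)}$.
\end{lemma}

\begin{proof}
For $x\in P$, write $\Pi=A_x+\Pi'_x$. For $y\in V$, we have $x-y\in Q$ if and only if $y\in\mathrm{int}\,\Pi'_x$. Thus $Q$ is open in $P$, and it projects onto the polytope $P/V$ with bounded convex fibers. Barycenters give a continuous section. This proves the first assertion.

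The functions $x\mapsto h_{A_x}(\xi)$ are continuous and piecewise linear on $P$, hence Lipschitz. If $Lx$ lies in the carrier of a cell of $K^{(L)}$, it follows that $h_{\Pi'_x}(\xi)\le O(1/L)$ for all $\xi$. Up to translation, the $\Pi'_x$ lie in a compact family of polytopes with normal fan $\Xi$. So $0$ is within distance $O(1/L)$ of $\Pi'_x$, and $x$ is within distance $O(1/L)$ of $Q$. The last assertion is clear.
\end{proof}

\begin{lemma}\label{lem:res}
For large $L$, the inclusions, with the signs of the simplicial complex $\Xi$, give an exact sequence of complexes
$$0\to\bigoplus_{\dim\tau=q}K[L\Omega_\tau]\to\dots\to\bigoplus_{\dim\tau=1}K[L\Omega_\tau]\to K[LP]\to K^{(L)}\to0 .$$
\end{lemma}

\begin{proof}
We check this for each cell $t^\lambda e$ of $K[LP]$. For large $L$ we have $LA=A'+\Delta_e$, where $A'$ has the same normal fan as $A$. The slice $X=(A'-\lambda)\cap V$ is non-empty, of diameter at most $Ld_0$. By (T1) and (T2), we can write $L\Pi=X+\Pi'$, where $\Pi'$ has normal fan $\Xi$. Cancel $\Delta_e$ and argue as for (\ref{eq:Omega}). We find that $\lambda+\Delta_e\subset L\Omega_\tau$ if and only if $h_{\Pi'}(\xi)\ge0$ for every ray $\xi$ of $\tau$.

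If $0\in\mathrm{int}\,\Pi'$, no ray satisfies this condition, and the cell survives in $K^{(L)}$. Otherwise, move $0$ slightly, directly away from an interior point of $\Pi'$. The rays satisfying the condition correspond to the facets of $\Pi'$ visible from the resulting point. The union of these facets is contractible. The part of the sequence belonging to our cell is the augmented chain complex of their nerve, which is therefore exact.
\end{proof}

\para Let $Y'$ be the toric variety of the normal fan of $A+\Pi$, and let $\pi:Y'\to Y$ be the natural morphism.

\begin{theorem}\label{thm:hom}
For large $L$ there is an isomorphism
$$H_1(K^{(L)})\simeq\Gamma\big(Y',\pi^*\cH(LA-L\Pi)\big)\subset H .$$
\end{theorem}

\begin{proof}
Restriction of linear forms to $V$ defines a projective morphism from $Y'$ to the toric variety of $\Xi$. Let $Y'_\tau$ be the inverse image of the affine chart $\tau$. The support function of $\Omega_\tau$ is $h_A-h_\Pi$ on the forms which restrict into $\tau$, and $-\infty$ elsewhere. Hence
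$$K[L\Omega_\tau]=\Gamma\big(Y'_\tau,\pi^*\cK(LA-L\Pi)\big).$$

On $Y'_\tau$ the bundle $\cO(\Pi)$ is trivial, so $\cO(A-\Pi)$ is ample there. By Lemma \ref{lem:trans}, the cycles, boundaries and homology of $\pi^*\cK$ are the pullbacks of those of $\cK$. We apply Serre's vanishing theorem to these finitely many sheaves. For large $L$ it gives
$$H_j(K[L\Omega_\tau])=\Gamma\big(Y'_\tau,\pi^*\cH_j(LA-L\Pi)\big).$$
This group vanishes for $1-q<j\le1$. For $j=1-q$ it is a subspace $H_\tau$ of $H$, again by Lemma \ref{lem:trans}.

The spectral sequence of the resolution in Lemma \ref{lem:res} now gives
$$H_1(K^{(L)})=\ker\Big(\bigoplus_{\dim\tau=q}H_\tau\to\bigoplus_{\dim\tau=q-1}H_\tau\Big).$$
Each cone of dimension $q-1$ is a face of exactly two maximal cones, and the maximal cones are connected through such faces. So the kernel is the intersection of the $H_\tau$ in $H$, for $\tau$ maximal. This intersection is the space of global sections.
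\end{proof}

\para We now choose the datum so that this space is large. By (\ref{eq:codim}) we have $q+\delta<D$. We can therefore fix a rational subspace $V'\subset\RR^D$ of dimension $D-q$ whose annihilator meets each cone of $\Sigma$ of dimension at most $\delta$ only in $0$.

\begin{proposition}\label{prop:count}
Every rational complement $V$ of $V'$ is part of a truncation datum for which $k(L)=\dim H_1(K^{(L)})$ satisfies assertion 3 of Theorem \ref{thm:A}.
\end{proposition}

\begin{proof}
Let $A_1\subset V'$ be a lattice polytope containing a neighborhood of $0$ in $V'$. Put $A=G+nA_1$, with $n\geq1$. The normal fan of $A$ does not depend on $n$. For $d_0$ we may take the diameter of the projection of $G$ to $V$ along $V'$, which does not depend on $n$ either. Choose a projective simplicial fan $\Xi$ satisfying (T1), then a polytope $\Pi$ satisfying (T2) and (T3).

Let $Y_\delta\subset Y$ be the open set defined by the cones of dimension at most $\delta$. It contains the support of $\cH$, by Lemma \ref{lem:trans}. On these cones $h_{A_1}$ is negative away from $0$. We choose $n$ so large that $nh_{A_1}\le h_\Pi$ on them. Then $\cO(G)\subset\cO(A-\Pi)$ over $Y_\delta$. Consequently
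$$\Gamma(Y,\cH(LG))\subset\Gamma\big(Y',\pi^*\cH(LA-L\Pi)\big).$$
For large $L$, the dimension of the left side is a polynomial of degree $\delta$. On the other hand, $\cO(A-\Pi)\subset\cO(G')$ for some lattice translate $G'$ of a dilate of $G$. So the right side is contained in $\Gamma(Y,(\pi_*\pi^*\cH)(LG'))$, which has dimension $O(L^\delta)$.

If $\delta\le1$, then $\pi$ is an isomorphism over $Y_\delta$. For $\delta=0$ the sheaf $\cH$ is supported in $T$, and $k(L)=\dim H$. For $\delta=1$, the bundle $\cO(A-\Pi)$ has positive degree on each curve in the support of $\cH$. We conclude by Riemann--Roch.
\end{proof}

\section{Local exactness}\label{sec:local}

\para We first describe $K^{(L)}$ in a ball of radius proportional to $L$. The truncation datum is arbitrary.

\begin{lemma}\label{lem:model}
There is $\eps_0>0$ with the following property, for large $L$. For each ball of radius $\eps_0L$ centered at a cell of $K^{(L)}$, there are a maximal cone $\sigma\in\Sigma$ and $\sigma$-stable sets $U\supset U'$ such that a cell with carrier in the ball belongs to $K^{(L)}$ if and only if its $\sigma$-position lies in $U\setminus U'$. Moreover, $U$ is the set of lattice points of a convex cone which coincides with $LP$ in the ball.
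\end{lemma}

\begin{proof}
Let $x$ belong to the compact set $\{x\in P\mid A_x\subset\Pi\}$, which contains $Q$. By (\ref{eq:Omega}), the rays $\xi$ with $x\in\Omega_\xi$ correspond to the facets of $\Pi$ which meet $A_x$. By (T3) they lie in one cone $\tau$. Let $y\in A_x$ be a point where all elements of $\tau$ attain their minimum.

The polytope $A-y$ contains $x$. It is contained in $P$, and in each $\Omega_\xi$ which contains $x$. Its tangent cone at $x$ contains $\sigma^\vee$ for some maximal $\sigma\in\Sigma$, because the normal fan of $A$ refines $\Sigma$. Thus, in a neighborhood of $x$, each of the sets $P$ and $\Omega_\xi$ either is empty or coincides with a convex cone with apex $x$ which is stable under $\sigma^\vee$.

A carrier is contained in a dilate of such a cone if and only if its $\sigma$-position is. We take for $U$ the lattice points of the dilated cone of $P$, and for $U'$ those of the union of the dilated cones of the $\Omega_\xi$. Compactness and Lemma \ref{lem:Q} provide a uniform $\eps_0$.
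\end{proof}

In such a ball, the chains and the cochains of $K^{(L)}$ are therefore those of
\begin{equation}\label{eq:models}
\cK(\sigma)\otimes_{S_\sigma}\FF[U]/\FF[U']\qquad\text{and}\qquad
\cK(\sigma)^*\otimes_{S_\sigma}\FF[\tilde U]/\FF[\tilde U'].
\end{equation}
Here $\tilde U=-(\Lambda\setminus U')$ and $\tilde U'=-(\Lambda\setminus U)$ are again $\sigma$-stable.

\para The next lemma turns exactness along the orbits into exactness with control on the supports.

\begin{lemma}\label{lem:peel}
Let $E'\xrightarrow{\alpha}E\xrightarrow{\beta}E''$ be a complex of free modules of finite rank over $S=\FF[x_1,\dots,x_D]$ which is exact modulo $(x_J)$ for every $J$. Let $c\in E\otimes_S R$ have diameter at most $s$, where $s\ge1$. Then $c=\alpha(b)+c'$, where
$$\supp b\subset\supp c+\NN^D,\qquad\supp c'\subset\supp\beta(c)+\NN^D,$$
and where $b$ and $c'$ are supported within distance $O(s)$ of $\supp c$.
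\end{lemma}

\begin{proof}
After a translation, $c$ and $\beta(c)$ are supported in $[0,n]^D$, for an integer $n=O(s)$. Put $X=\supp c+\NN^D$ and $X'=\supp\beta(c)+\NN^D$, so that $X'\subset X$. Define $\phi:\NN^D\to[0,n]^D$ by $\phi(m)_i=\min(m_i,n)$. Both $X$ and $X'$ are unions of fibers of $\phi$. The \emph{level} of $m$ is $\sum_i\phi(m)_i$.

We shall subtract from $c$ images of elements supported in $X$. This does not change $\beta(c)$. Suppose that all the terms of $c$ outside $X'$ already have level at least $l$. Let $a\in[0,n]^D$ be a point of $X\setminus X'$ of level $l$. Put $J=\{i\mid a_i<n\}$, and denote reduction modulo $(x_J)$ by a bar. The part of $c$ supported on $\phi^{-1}(a)$ is $x^ac_a$, where $c_a$ involves only the variables $x_i$ with $i\notin J$.

Consider a term of $c$ which contributes to $\beta(c)$ on $\phi^{-1}(a)$. Its exponent $m$ lies outside $X'$ and satisfies $\phi(m)\le a$. By our assumption on levels, $\phi(m)=a$. So the part of $\beta(c)$ on $\phi^{-1}(a)$ is $x^a\bar\beta(c_a)$. It is zero, because $a\notin X'$. By exactness and \S\ref{S:degree}, we have $c_a=\bar\alpha(b_a)$, where $b_a$ involves the same variables and $\deg b_a\le\deg c_a+O(1)$. Now $\alpha(x^ab_a)-x^ac_a$ has only terms of level greater than $l$.

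We subtract $\alpha(x^ab_a)$ for all these $a$ at once. This replaces $l$ by $l+1$, and increases the degree of $c$ by $O(1)$. After $Dn+1$ steps the remainder $c'$ is supported in $X'$, and all degrees are still $O(s)$.
\end{proof}

\begin{corollary}\label{cor:local}
The complex $K^{(L)}$ satisfies assertion 2 of Theorem \ref{thm:A}.
\end{corollary}

\begin{proof}
Let $c$ be a $1$-cycle of diameter at most $s\le\eps L$, with $\eps$ small compared with $\eps_0$. In the model (\ref{eq:models}), $c$ is supported in $U$, and its boundary in $K$ is supported in $U'$. By Lemmas \ref{lem:strata} and \ref{lem:peel}, we have $c=\partial b+c'$, with $b$ supported in $U$ and $c'$ in $U'$, both within distance $O(s)$ of $c$. Hence $c=\partial b$ in $K^{(L)}$. Cocycles are treated in the same way, with $\tilde U$ and $\tilde U'$.

Finally, a non-trivial cycle or cocycle of least weight is connected through the checks. Its diameter exceeds $\eps L$, so its weight is at least a constant times $L$.
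\end{proof}

\para[Proof of Theorem \ref{thm:A}. ---]\label{S:proofA} Take the datum of Proposition \ref{prop:count}. By Lemma \ref{lem:Q} and Corollary \ref{cor:local}, the part of $K^{(L)}$ in degrees $2,1,0$ has all the required properties, except that its bulk contains auxiliary cells. These are the cells of types (ii) and (iii) in the proof of Proposition \ref{prop:K}. We remove them at distance greater than a suitable constant from the complement of $LQ$.

First replace each such $1$-cell $t^\lambda e$ of type (iii) by $t^\lambda(e-p(e))$. This change of basis and its inverse have bounded range. In the new basis, and a bounded distance further inside, the following hold.
\begin{itemize}
\item Each $1$-cell of type (iii) is the boundary of a $2$-cell of type (ii).
\item The cochain dual to each $1$-cell of type (ii) is the coboundary of a $0$-cell of type (iii).
\end{itemize}
These qudits are thus fixed by checks of weight one, and we delete them. The checks which remain in this zone are those of $C$, together with linear combinations of them of bounded range. We discard the latter.

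The result is the code $C^{(L)}$. These operations preserve $k$ and, up to the values of the constants, assertion 2. They decrease the distance and the energy barrier at most by bounded factors and bounded additive constants. \qed

\section{Two multiscale estimates}\label{sec:scales}

\para\label{S:axioms} In this section we consider a finite code whose cells are located in $\RR^3$, with incident cells at distance at most $1$. Let $\Theta\subset\RR^3$ be a possibly empty set, and let $\kappa\ge1$ and $M\ge\kappa$. A ball $B(x,\rho)$ is \emph{admissible} if $1\le\rho\le M$ and $x$ is at distance at least $\kappa\rho$ from $\Theta$. We make three assumptions.
\begin{enumerate}
\item[(a)] Every $1$-cycle supported in an admissible ball is a boundary.
\item[(b)] Let $c$ be a $1$-chain supported in an admissible ball $B(x,\rho)$. Suppose that $\partial c=a+b$, where for some $s\ge1$ the supports of $a$ and $b$ have diameter at most $s$ and are at distance at least $\kappa s$. Then $a=\partial c'$ for a chain $c'$ supported in $B(x,\kappa\rho)$.
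\item[(c)] Every $1$-cycle supported within distance $M$ of $\Theta$ is a boundary.
\end{enumerate}
Note that (b) is trivially true when $a$ or $b$ is zero.

\begin{proposition}\label{prop:dist}
Every non-trivial $1$-cycle has weight at least $c_1M^{1+\eta}$, where $c_1,\eta>0$ depend only on $\kappa$.
\end{proposition}

\begin{proposition}\label{prop:barrier}
There is $\theta>1$, depending only on $\kappa$, with the following property. Let $0=c_0,c_1,\dots,c_{n_0}$ be $1$-chains, each differing from the preceding one on a single cell. Suppose that $c_{n_0}$ is a non-trivial cycle, and that every $\partial c_t$ has weight at most $m$, where $m\ge1$. Then $2\theta^m>M$.
\end{proposition}

The proofs occupy the next two paragraphs.

\para[Proof of Proposition \ref{prop:dist}. ---] Put $w=20\cdot7^3$ and $i_0=40w^2$. Define
$$s_1=1,\qquad h_i=\lceil\kappa(s_i+2)\rceil+2,\qquad s_{i+1}=w(h_i+1)+2,$$
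and fix an integer $\beta>w(2\kappa s_{i_0+1}+2)^3$. Put $\ell_j=2\beta^j$. We tile $\RR^3$ by half-open cubes of side $\ell_j$, the tilings being nested. A cube is \emph{occupied} by a chain if it contains a cell of its support. Let $N_j$ be the minimum, over all non-trivial cycles, of the number of occupied $\ell_j$-cubes at distance at least $10\kappa\ell_j$ from $\Theta$. By (c), we have $N_j\ge1$ when $11\kappa\ell_j\le M$. We shall prove that
\begin{equation}\label{eq:RG}
N_j\ge2\beta N_{j+1}\qquad\text{when }11\kappa\ell_{j+1}\le M .
\end{equation}
The weight of a non-trivial cycle is at least $N_0$. So the proposition follows, with $\eta=\log2/\log\beta$.

Write $\ell=\ell_j$, and let $c$ be a cycle achieving $N_j$. We index the $\ell$-cubes by $\ZZ^3$, and we count distances between cubes in these indices. Let $z$ be an occupied cube at distance at least $10\kappa\ell_{j+1}$ from $\Theta$. We claim that more than $2\cdot7^3\beta$ occupied cubes lie within $3\beta$ steps of $z$. All of them are counted in $N_j$, and they lie in the $7^3$ cubes of side $\ell_{j+1}$ around $z$. So (\ref{eq:RG}) follows from the claim by double counting.

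Suppose that the claim fails. All the balls used below have radius at most $3\ell_{j+1}$ and center within $5\ell_{j+1}$ of $z$, hence are admissible. The \emph{layer} $n$ is the set of cubes exactly $n$ steps from $z$. Let $m(n)$ be its number of occupied cubes, so that $\sum_{n\le3\beta}m(n)\le w\beta/10$. Let $c_{<n}$ be the part of $c$ in the layers below $n$, and put $a_n=\partial c_{<n}$. Since $c$ is a cycle and $\ell\geq2$, every cell of $a_n$ is incident both to a cell of $c$ in layer $n-1$ and to a cell of $c$ in layer $n$.

If $m(n)=0$ for some $n\le\beta$, then $c_{<n}$ is a cycle, hence a boundary by (a). Subtracting it from $c$ contradicts minimality. So all the layers $n\le\beta$ contain occupied cubes. It now suffices to find $n\in[\beta,2\beta]$ and a chain $c'$ with $\partial c'=a_n$, which occupies fewer than $\beta$ cubes and lies within $3\ell_{j+1}$ of the center of $z$. Indeed, $c_{<n}-c'$ is then a boundary, and $c-c_{<n}+c'$ contradicts minimality.

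Call the layer $n$ \emph{$i$-good} if $m(n)\le w$ and no two of its occupied cubes are at a distance in $(s_i,s_{i+1}]$. At most $\beta/10$ of the layers $n\le3\beta$ have $m(n)>w$. Each of the others fails to be $i$-good for at most $w^2$ values of $i$. Hence, for some $i\le i_0$, at most $\beta/5$ of the layers $n\le3\beta$ are not $i$-good. Fix this $i$, and put $h=h_i\le\beta$. At most $\beta/10$ integers $n\in[\beta,2\beta]$ satisfy $m(n)+\dots+m(n+h)>w(h+1)$. We can therefore choose $n\in[\beta,2\beta]$ such that the layers $n$ and $n+h$ are $i$-good and
$$m(n)+\dots+m(n+h)\le w(h+1).$$

Decompose $c_{<n+h}-c_{<n}$ into chains $\gamma$, according to the connected components of its set of occupied cubes. Different $\gamma$ have no incident $0$-cell in common. So $\partial\gamma=b_\gamma-a_\gamma$, where $a_\gamma$ and $b_\gamma$ are restrictions of $a_n$ and $a_{n+h}$, and $\sum_\gamma a_\gamma=a_n$.

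The cells of $a_\gamma$ are within distance $1$ of occupied cubes of layer $n$ which belong to the component or are adjacent to it. Any two such cubes are at most $w(h+1)+2=s_{i+1}$ steps apart. Since the layer is $i$-good, they are at most $s_i$ steps apart. The same argument applies to $b_\gamma$ and the layer $n+h$. Thus $a_\gamma$ and $b_\gamma$ have diameter at most $(s_i+2)\ell$, while their distance is at least $(h-2)\ell\ge\kappa(s_i+2)\ell$.

The chain $\gamma$ lies in a ball of radius $s_{i+1}\ell$. By (b), we have $a_\gamma=\partial c'_\gamma$, with $c'_\gamma$ in the concentric ball of radius $\kappa s_{i+1}\ell$. At most $w$ of the $a_\gamma$ are non-zero. The sum $c'$ of the corresponding $c'_\gamma$ occupies at most $w(2\kappa s_{i+1}+2)^3<\beta$ cubes, as required. \qed

\para[Proof of Proposition \ref{prop:barrier}. ---] We follow \cite{BH}, treating $\Theta$ as a permanent defect. Take $\theta$ large in terms of $\kappa$. Put $r_p=2\theta^p$ and $X_t=\supp\partial c_t$. The time $t$ is \emph{$p$-sparse} if no two points of $X_t$ are at a distance in $(r_p,10r_p]$. In that case $X_t$ splits into \emph{clusters} of diameter at most $r_p$, at mutual distances greater than $10r_p$. We identify a cluster with the restriction of $\partial c_t$ to it.

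Suppose that $t$ is not $p$-sparse, because of two points $x$ and $y$. An $r_{p+1}$-separated subset of $X_t$ has at most one point within distance $r_p$ of $\{x,y\}$. Deleting this point and adding $x$ and $y$ gives a larger $r_p$-separated subset. Hence a given $t$ fails to be $p$-sparse for at most $m-1$ values of $p$.

Let $I_p$ consist of $0$, $n_0$ and the times which are $p'$-sparse for no $p'<p$. Then $I_m=\{0,n_0\}$. We prove the following assertion by induction on $p$, as long as $r_p\le M$.
\begin{quote}
$(*)$ If $t<t'$ are consecutive in $I_p$, then $c_{t'}-c_t$ differs by a boundary from a chain supported within distance $r_p$ of $X_t\cup X_{t'}\cup\Theta$.
\end{quote}
For $p=m$ this contradicts (c), which proves the proposition.

For $p=0$, the chain $c_{t'}-c_t$ is supported on one cell. Either this cell is incident to $X_t\cup X_{t'}$, or the chain is a cycle. In the second case it is a boundary, by (a) or (c).

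Now let $t<t'$ be consecutive in $I_{p+1}$. Let $t=t_0<\dots<t_n=t'$ be the elements of $I_p$ between them, so that $t_1,\dots,t_{n-1}$ are $p$-sparse. Put $\Gamma=X_t\cup X_{t'}\cup\Theta$. Let $e_i$ be the chain given by $(*)$ for $(t_{i-1},t_i)$. Split $e_i$ according to the connected components of the closed $(r_p+1)$-neighborhood of $X_{t_{i-1}}\cup X_{t_i}\cup\Theta$.

Consider a component with a point at distance more than $20r_p$ from $\Gamma$. By sparseness, the neighborhood of a cluster meets that of at most one other cluster, which belongs to the other time. So the component has diameter at most $8r_p$. It contains at most one cluster $a$ of time $t_{i-1}$ and at most one cluster $b$ of time $t_i$. The corresponding part of $e_i$ has boundary $b-a$, where a missing cluster counts as $0$. We call this part a \emph{move} from $a$ to $b$.

Call a cluster \emph{far} if its distance from $\Gamma$ exceeds $r_{p+1}/2$. Starting from a far cluster $a$, follow the successive moves until we reach either $0$ or a cluster at distance at least $\kappa r_p$ from $a$. This happens by time $t_n$ at the latest, since $X_{t'}\subset\Gamma$. The sum of these moves lies in a ball of radius $(\kappa+10)r_p$. By (b), we have $a=\partial y_a$, with $y_a$ in the concentric ball of radius $\kappa(\kappa+10)r_p$.

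Let $y_i$ be the sum of the $y_a$ over the far clusters of time $t_i$, with $y_0=y_n=0$. Then
$$\sum_ie_i=\sum_i(e_i+y_{i-1}-y_i).$$
Consider a move from $a$ to $b$, where each of $a$ and $b$ is far or zero. Adding $y_a-y_b$ to it, with the convention that a zero cluster contributes nothing, gives a cycle in an admissible ball. This cycle is a boundary by (a). Everything else in the sum lies within distance $r_{p+1}/2+O(\kappa^2r_p)\le r_{p+1}$ of $\Gamma$. This proves $(*)$ for $p+1$. \qed

\section{Codes without strings}\label{sec:strings}

\para We now suppose that $D=3$ and that $C$ has no strings. The modules $H_0\subset C_0/\partial C_1$ and $H^2(C^*)\subset C_2^*/\partial^*C_1^*$ then have no non-zero finite submodule.

By (\ref{eq:codim}), the module $H_{-1}$ is finite, and $H_j=0$ for $j<-1$. If $H_0$ were zero, then $H^2(C^*)=\Ext^3_R(H_{-1},R)$ would be finite, hence zero. This would force $H_{-1}=0$, and $C$ would be trivial. Thus $q=1$ and $H=H_0$. Since $H$ is infinite, $\delta=1$.

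Let $Z$ be the union of the supports of the $\cH_j$ with $j\le2$. It has dimension $1$. By Lemma \ref{lem:trans}, it meets no orbit of codimension at least $2$. Outside $Z$, the complex $\cK$ is locally split exact in degrees at most $2$. So $Z$ also contains the support of $\cH^2(\cK^*)$.

\begin{lemma}\label{lem:nostring}
There is $\kappa_0$ with the following property. Let $a$ and $b$ be $0$-cycles of $K$ of diameter at most $s$, where $s\ge1$, and at distance at least $\kappa_0s$. If $a+b$ is a boundary, then so is $a$. The same holds for $2$-cocycles of $K^*$.
\end{lemma}

\begin{proof}
Let $\cF$ be the quotient of $\cH_0$, or of $\cH^2(\cK^*)$, by its sections supported outside $T$. It has no zero-dimensional associated point. So it has a filtration whose quotients are torsion-free sheaves of rank one on integral curves $Z_i\subset Z$. Each $Z_i$ is the closure of an associated point of $\cF(T)$.

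For $\nu\in\Lambda$, the divisor of zeros of $t^\nu$ is $E_\nu=\sum_v\max(0,v(\nu))D_v$. Here $v$ runs over the primitive generators of the rays of $\Sigma$, and $D_v$ is the corresponding divisor. The function $\nu\mapsto E_\nu\cdot Z_i$ is non-negative, positively homogeneous, and piecewise linear with rational coefficients.

Suppose that it vanished at a non-zero real point. It would then vanish at some non-zero $\nu\in\Lambda$. The function $t^{-\nu}$ would be regular on the complete curve $Z_i$, hence a root of unity. Some $t^{n\nu}-1$ with $n\geq1$ would then lie in an associated prime of $\cF(T)$, contrary to the absence of strings. Therefore $E_\nu\cdot Z_i\ge c|\nu|$, with $c>0$.

The classes of $a$ and $b$ are global sections of $t^\lambda\cF(s'G)$ and $t^\mu\cF(s'G)$ respectively, with $s'=O(s)$ and $|\lambda-\mu|\ge(\kappa_0-O(1))s$. They are opposite, so the class of $a$ is a section of both sheaves. Each point of $Z$ lies on at most one $D_v$. Hence the intersection of the two sheaves is isomorphic to $\cF(s'G)\otimes\cO(-E_{\mu-\lambda})$. For large $\kappa_0$, the degree of the twist on each $Z_i$ is as negative as we wish, uniformly in $s$. The intersection then has no non-zero section.
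\end{proof}

\para Since $q=1$, a truncation datum has $V=\RR u$. There are two sets $\Omega_\xi$, which we denote $\Omega_+$ and $\Omega_-$. They are disjoint closed polyhedra, hence at positive distance from each other.

\begin{proposition}\label{prop:axioms}
Suppose that no ray of $\Sigma$ is orthogonal to $u$. After a fixed change of the unit of length, assumptions (a), (b) and (c) of \S\ref{S:axioms} hold, with $\kappa$ constant and $M$ proportional to $L$, in each of the following cases:
\begin{enumerate}
\item for the chains of $K^{(L)}$, with $\Theta=L\Omega_+\cup L\Omega_-$;
\item for the cochains of $K^{(L)}$, with $\Theta=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $\kappa$ large, and then $M/L$ small enough that all the constructions below take place in one model (\ref{eq:models}). In both cases, (a) is Corollary \ref{cor:local}. In (b) we may assume that $a$ and $b$ are non-zero, so that $s=O(\rho)$.

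\emph{Chains.} For (b), the chain $c$ is away from $\Theta$, so the equality $\partial c=a+b$ holds in $K$ itself. Both $a$ and $b$ are cycles, since their boundaries are opposite and have disjoint supports. By Lemma \ref{lem:nostring} and \S\ref{S:degree}, $a$ is the boundary of a chain of $K$ supported within distance $O(s)$ of it. By Lemma \ref{lem:peel}, this chain can also be taken to be supported in $\supp a+\sigma^\vee\subset U$. This proves (b).

For (c), lift a cycle $c$ of $K^{(L)}$ to $K[LP]$, using the same cells. Then $\partial c=a_++a_-$, with $a_\pm\in K[L\Omega_\pm]$. Up to sign, the injection $H_1(K^{(L)})\to H$ of Theorem \ref{thm:hom} sends the class of $c$ to that of $a_+$. Suppose that $c$ lies within distance $M$ of $\Theta$. It is then the sum of a cycle near $L\Omega_+$ and a cycle near $L\Omega_-$. For the first we have $a_-=0$, so $a_+$ is a boundary in $K$. For the second we have $a_+=0$. Both are therefore trivial.

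\emph{Cochains.} Assumption (c) is empty. For (b), let $\partial^*c=a+b$. As before, $a$ is a $2$-cocycle of $K^{(L)}$. Suppose first that a sufficiently large bounded neighborhood of $B(x,\rho)$ is contained in $LP$. Then the coboundaries of $c$, $a$ and $b$ are the same in $K$ as in $K^{(L)}$. We conclude as for chains, with $\tilde U$ in place of $U$, and we reduce the result modulo $\tilde U'$.

Otherwise, a facet of $LP$ passes within distance $O(\rho)$ of $x$. Let $v$ be its inner normal. The cone defining $U$ is stable under $\sigma^\vee$, so $v\in\sigma$. Moreover $v(u)=0$, because $P=A+\RR u$. Hence $v$ lies on no ray of $\Sigma$. It is a combination, with positive coefficients, of the rays of $\sigma$ indexed by a set $J$ with $|J|\ge2$.

The closed set defined by $(x_J)$ does not meet $Z$. So there is $\varphi\in S_\sigma$ which vanishes on $Z$ and is congruent to $1$ modulo $(x_J)$. The complex $\cK(\sigma)[1/\varphi]$ is split exact in degrees at most $2$. After replacing $\varphi$ by a power, we therefore have $\varphi=\partial h+h\partial$ on $\cK_2(\sigma)$, for $S_\sigma$-linear maps $h$ of degree $1$. There are finitely many pairs $(\sigma,J)$, and we fix $\varphi$ and $h$ for each of them.

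Put $\psi=1-\varphi\in(x_J)$. In the second model (\ref{eq:models}) we have $a-\psi a=\partial^*h^*a$. For every $n$ this gives
$$a=\partial^*\Big(\sum_{i<n}\psi^ih^*a\Big)+\psi^na .$$
Each multiplication by $\psi$ lowers the value of $v$ on the $\sigma$-positions by at least a fixed positive amount. For some $n=O(\rho)$, all the positions in $\psi^na$ have therefore crossed the hyperplane of the facet, so that $\psi^na=0$ in the model. The cochain in parentheses is supported within distance $O(\rho)$ of $x$. This proves (b).
\end{proof}

\para[Proof of Theorem \ref{thm:B}. ---] Choose $u\in\Lambda$ outside $V'$ and outside the planes orthogonal to the rays of $\Sigma$. Take the datum of Proposition \ref{prop:count} with $V=\RR u$. By Proposition \ref{prop:axioms}, we may apply Propositions \ref{prop:dist} and \ref{prop:barrier} both to the chains and to the cochains of $K^{(L)}$. This gives the bounds on the distance and on the energy barrier. By \S\ref{S:proofA}, they pass to $C^{(L)}$. \qed

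\para[Proof of Corollary \ref{cor:cubic}. ---] We use the notation of \S\ref{S:cubic}. The toric variety of $G$ is $Y=\mathbb P^3$. Let $\cK$ be the Koszul complex
$$\cO(-3G)\to\cO(-G)\oplus\cO(-2G)\to\cO$$
of $f$ and $g$. It is a resolution of $\cO_Z$, where $Z$ is the plane conic
$$z_0+z_1+z_2+z_3=z_0^2+z_1z_2+z_2z_3+z_3z_1=0 .$$
This conic is integral over $\FF_2$. Over $\FF_4=\FF_2(\omega)$ it is the union of the line
$$(a:b)\longmapsto(a:b:\omega a+\omega^2b:\omega^2a+\omega b)$$
and its conjugate. The four coordinates vanish at four distinct points of this line. This has two consequences.

First, no monomial $t^\lambda\ne1$ is constant on $Z$. The two cokernels in the definition of strings are both isomorphic to the domain $R/(f,g)$. We thus recover the fact that the cubic code has no strings.

Second, $Z$ misses the coordinate lines. So along $Z$ every non-zero monomial ideal is locally generated by a non-zero-divisor of $\cO_Z$, and $\cO_Z$ is transversal. Hence $\cK$ satisfies Proposition \ref{prop:K}, with $K=C$ and no auxiliary cells.

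Take $V=\RR u$, $A=G+[0,2(e_1-e_2)]$ and $\Pi=[-u,0]$. The sum of the first two coordinates varies by $1$ on $A$ and equals $2$ on $u$. So the slices of $A$ are at most half as long as $\Pi$, and we have a truncation datum. A carrier $\lambda+jG$ lies in $LP$ and in neither of the $L\Omega_\pm$ exactly when $\lambda\in Q_j$. Thus $K^{(L)}$ is the complex (\ref{eq:cubic}).

The four rays of $\Sigma$ take the values $1,1,-1,-1$ on $u$. So Proposition \ref{prop:axioms} applies, and gives the bounds on the distance and the barrier.

Finally, $\pi$ is an isomorphism near $Z$. On each of the two lines, the bundle of a polytope $\Omega$ has degree $-\sum_vh_\Omega(v)$, the sum being over the four rays. This degree is $1$ for $G$, it is $2$ for $[0,2(e_1-e_2)]$, and it is $2$ for $\Pi$. Therefore $\cO(LA-L\Pi)$ has degree $L$ on each line. By Theorem \ref{thm:hom}, the code encodes $2L+1$ qubits. \qed

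\begin{thebibliography}{99}

\bibitem{ABDDW} C.~T. Aitchison, D.~Bulmash, A.~Dua, A.~C. Doherty and D.~J. Williamson.
No strings attached: boundaries and defects in the cubic code. arXiv:2308.00138.

\bibitem{BH} S.~Bravyi and J.~Haah.
Energy landscape of 3D spin Hamiltonians with topological order.
{\em Phys. Rev. Lett.}, 107:150504, 2011.

\bibitem{BK} S.~Bravyi and A.~Kitaev.
Quantum codes on a lattice with boundary. arXiv:quant-ph/9811052.

\bibitem{BCEPS} N.~P. Breuckmann, S.~H. Choe, J.~N. Eberhardt, F.~R.~F. Pereira and V.~Steffan.
Logical operators and derived automorphisms of tile codes. arXiv:2511.14589.

\bibitem{BI} D.~Bulmash and T.~Iadecola.
Braiding and gapped boundaries in fracton topological phases. arXiv:1810.00012.

\bibitem{CL} P.-H. Chaudouard and G.~Laumon.
Sur l'homologie des fibres de Springer affines tronqu\'ees.
{\em Duke Math. J.}, 145, 2008.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck.
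{\em Toric varieties}. Amer. Math. Soc., Providence, RI, 2011.

\bibitem{H1} J.~Haah.
Local stabilizer codes in three dimensions without string logical operators.
{\em Phys. Rev. A}, 83:042330, 2011.

\bibitem{H2} J.~Haah.
Commuting Pauli Hamiltonians as maps between free modules.
{\em Comm. Math. Phys.}, 324:351--399, 2013.

\bibitem{H3} J.~Haah.
{\em Lattice quantum codes and exotic topological phases of matter}.
PhD thesis, California Institute of Technology, 2013.

\bibitem{LEC} Z.~Liang, J.~N. Eberhardt and Y.-A. Chen.
Planar quantum low-density parity-check codes with open boundaries. Preprint, 2025.

\bibitem{LYIC} Z.~Liang, B.~Yang, J.~T. Iosue and Y.-A. Chen.
Operator algebra and algorithmic construction of boundaries and defects in (2+1)D topological Pauli stabilizer codes. arXiv:2410.11942.

\bibitem{STVY} T.~Schuster, N.~Tantivasadakarn, A.~Vishwanath and N.~Y. Yao.
A holographic view of topological stabilizer codes. arXiv:2312.04617.

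\bibitem{SCBPE} V.~Steffan, S.~H. Choe, N.~P. Breuckmann, F.~R.~F. Pereira and J.~N. Eberhardt.
Tile codes: high-efficiency quantum codes on a lattice with boundary. Preprint, 2025.

\bibitem{St} B.~Sturmfels.
{\em Gr\"obner bases and convex polytopes}. Amer. Math. Soc., Providence, RI, 1996.

\bibitem{Sw} R.~G. Swan.
Projective modules over Laurent polynomial rings.
{\em Trans. Amer. Math. Soc.}, 237:111--120, 1978.

\bibitem{Te} J.~Tevelev.
Compactifications of subvarieties of tori.
{\em Amer. J. Math.}, 129:1087--1104, 2007.

\bibitem{WP} R.~Wang and L.~P. Pryadko.
Algebra of bivariate-bicycle surface codes. arXiv:2606.08771.

\end{thebibliography}

\end{document}
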